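\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\gF}{g^{\mathrm{F}}}
\newcommand{\XF}{X^{\mathrm{F}}}

\title[A Direct Proof of the Optimality of F\"ollmer Processes]{A Direct Proof of the Variational Optimality of F\"ollmer Processes}
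\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Chen and Vanden-Eijnden showed that, among the diffusions that share the marginals of a point-source stochastic interpolant, the one least sensitive to estimation error in path-space Kullback--Leibler divergence is a F\"ollmer process for an explicit linear reference. Their proof reverses time twice. We give a shorter proof that runs forward only. One covariance computation shows that, given its endpoint, the reference process already has the marginals of the interpolant. Reweighting the endpoint and applying Girsanov's theorem then produces the optimally tuned equation. This gives the density of the tuned process with respect to the reference, and the variational characterization follows by taking logarithms. The argument uses no Fokker--Planck equation and no earlier result on F\"ollmer processes, and it allows the diffusion coefficient to vanish. We also include a complete proof of the optimality of the diffusion coefficient.
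\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generative diffusion is usually specified through its one-time marginals, for example by a stochastic interpolant \cite{ABV}. The marginals leave the amount of noise free, because a change in the diffusion coefficient can be offset by adding a multiple of the score to the drift. This freedom matters once the drift is learned from data, since different choices respond differently to the same error.

For diffusions started at a point, Chen and Vanden-Eijnden \cite{CV} found the best choice and showed that it also solves a second variational problem: it is the process closest in relative entropy to a certain linear diffusion among all processes that end at the target law. We give a direct proof of this result. We first recall the setting and the statements, and then describe the argument and its relation to earlier work.

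\subsection{Setting and main results}

Let $\mu_\star$ be a target law on $\bR^d$. Take independent $x_\star\sim\mu_\star$ and $z\sim\sfN(0,\Id)$. For schedules $\beta$ and $\sigma$ as in Section~\ref{sec:interpolants}, set
\begin{equation}\label{eq:xt}
x_t=\beta_t x_\star+\sqrt{v_t}\,z,\qquad v_t=t\sigma_t^2 .
\end{equation}
The density $\rho_t$ of $x_t$ is that of the interpolant $\beta_tx_\star+\sigma_tW_t$, where $W$ is a Wiener process independent of $x_\star$. It moves from the point mass at $0$ to $\mu_\star$ as $t$ goes from $0$ to $1$.

\subsubsection{The tuned diffusions}
All the computations below are expressed through the function
\begin{equation}\label{eq:kappa}
\kappa_t=2v_t\frac{\dot\beta_t}{\beta_t}-\dot v_t
=2t\sigma_t^2\,\frac{\rd}{\rd t}\log\frac{\beta_t}{\sqrt t\,\sigma_t}.
\end{equation}
The diffusion that \cite{CV} attaches to a coefficient $g$ can be written as
\begin{equation}\label{eq:sde}
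\rd X^g_t=b^g_t(X^g_t)\,\rd t+g_t\,\rd W_t,\quad X^g_0=0,\qquad
b^g_t(x)=\frac{\dot\beta_t}{\beta_t}\,x+\frac{\kappa_t+g_t^2}{2}\,\nabla\log\rho_t(x).
\end{equation}
Replacing the score $\nabla\log\rho_t$ by an estimate gives a process $\hat X^g$. We write $\bP_X$ for the path law of a process $X$.

\begin{theorem}[Optimal coefficient; informal, see Theorem~\ref{thm:KL}]
The divergence $\KL(\bP_{X^g}\|\bP_{\hat X^g})$ is smallest at $\gF_t=|\kappa_t|^{1/2}$.
\end{theorem}

\subsubsection{The F\"ollmer property}
The main theorem of \cite{CV} identifies the resulting process $\XF=X^{\gF}$.

\begin{theorem}[F\"ollmer property; informal, see Theorem~\ref{thm:main}]
Suppose that $\beta_t/(\sqrt t\,\sigma_t)$ is non-decreasing, and let
\begin{equation}\label{eq:ref}
\rd Y_t=a_tY_t\,\rd t+\gF_t\,\rd W_t,\quad Y_0=0,\qquad
a_t=\frac{\rd}{\rd t}\log\frac{\beta_t^2+t\sigma_t^2}{\beta_t}.
\end{equation}
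Then $\bP_{\XF}$ is the unique minimizer of $\KL(\,\cdot\,\|\bP_Y)$ among path laws that start at $0$ and have terminal law $\mu_\star$.
\end{theorem}

The proof in \cite{CV} starts from $\XF$. It first determines the marginals of $\XF$ from the Fokker--Planck equation. It then reverses time, changes the initial law, solves the reversed equation, reverses time again to reach $Y$, and disintegrates the entropy along bridges. Both reversals concern processes that start from a point mass and whose diffusion coefficient vanishes at $t=1$, and possibly on whole intervals.

We start from $Y$, which is Gaussian. Its covariance shows that
\begin{equation}\label{eq:idea}
Y_1\sim\sfN(0,\Id),\qquad Y_t-\beta_tY_1\sim\sfN(0,v_t\Id)\ \text{ is independent of }Y_1 .
\end{equation}
This is \eqref{eq:xt} with $Y_1$ in the role of $x_\star$. If we reweight the probability so that $Y_1$ has law $\mu_\star$, then $Y_t$ therefore has density $\rho_t$. The likelihood ratio at time $t$ is thus $\rho_t$ divided by a Gaussian density, and Girsanov's theorem turns \eqref{eq:ref} into \eqref{eq:sde} with $g=\gF$. The reweighted law is plainly the entropy minimizer. The marginals of $\XF$ come out of this argument, and the only fact about $\XF$ that goes into it is that its equation has at most one solution.

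\subsection{Related work}

\subsubsection{Optimal diffusion coefficients}
The two theorems above are Theorems~3.2 and~3.6 of \cite{CV}, with informal precursors in \cite{CGH}. Optimization of the diffusion coefficient also appears in \cite{Ma,CVX}, and a closely related coefficient is the memoryless schedule of \cite{DDKC}. Damsholt, Frellsen and Ditlevsen \cite{DFD} write the drift in the score form \eqref{eq:sde} and use it to shorten the minimization over $g$, assuming well-posedness. Section~\ref{sec:KL} follows their computation, and we claim no new idea there.

\subsubsection{F\"ollmer processes and $h$-transforms}
The entropy minimization problem for a Brownian reference was solved by F\"ollmer \cite{F86,F88}; see \cite{Lehec,Leonard} and the recent account of Koike \cite{Koike}. Reweighting a Markov process by a function of its endpoint is Doob's $h$-transform \cite{Doob}. Its use for Schr\"odinger's problem goes back to Jamison \cite{Jamison} and Dai Pra \cite{DaiPra}, and it is common in generative modeling \cite{Peluchetti,DDKC,JKYY}. Appendix~C of \cite{CV} contains formal derivations of the $h$-transform drift for a linear reference, but they are not used there to prove the main theorem. The entropy identity in our last step is a case of Csisz\'ar's Pythagorean relation \cite{Csiszar}.

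Changes of time and scale relate different schedules to each other \cite{DFD} and relate the Brownian F\"ollmer process to diffusion models \cite{Koike}. One could use them to reduce the main theorem to F\"ollmer's, which would then have to be proved or quoted. We do not need this reduction. Our tools are classical, and our contribution is the route: \eqref{eq:idea} identifies the $h$-function with no equation to solve. No result of \cite{CV} is used.

\subsection{Organization}
Section~\ref{sec:interpolants} fixes the assumptions and expresses the drift through the score. Section~\ref{sec:optimal} proves the two theorems. The proof of the main one, in Section~\ref{sec:main}, depends only on Section~\ref{sec:interpolants} and Lemma~\ref{lem:wp}. Section~\ref{sec:invariance} deduces schedule invariance, and Section~\ref{sec:conclusions} concludes. Appendix~\ref{app:marginals} finds the marginals of $X^g$ for general $g$, which the main theorem does not need.

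\section{Point-Source Interpolants and Their Scores}\label{sec:interpolants}

\subsection{Assumptions and notation}
We work throughout under the hypotheses of \cite{CV}.

\begin{assumption}\label{as:main}
We have $\mu_\star=\nu*\sfN(0,\eta^2\Id)$, where $\eta>0$ and $\nu$ has compact support. The schedules $\beta,\sigma\in C^1([0,1])$ satisfy $\dot\beta>0$ and $\dot\sigma<0$ on $[0,1]$, together with $\beta_0=0$, $\beta_1=1$ and $\sigma_1=0$.
\end{assumption}

Since $t\dot\beta_t/\beta_t\to1$ as $t\to0$, the function $\kappa$ extends continuously to $[0,1]$, with $\kappa_0=\sigma_0^2>0$ and $\kappa_1=0$. Adding a multiple of $\beta^2$ to $v$ does not change \eqref{eq:kappa}:
\begin{equation}\label{eq:shift}
\kappa_t=2V_t\frac{\dot\beta_t}{\beta_t}-\dot V_t\qquad\text{whenever }V=v+\lambda\beta^2,\ \lambda\in\bR .
\end{equation}
Put $w=v+\eta^2\beta^2$, which is positive on $(0,1]$. Then
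\begin{equation}\label{eq:mixture}
\rho_t(x)=(2\pi w_t)^{-d/2}\int e^{-|x-\beta_ty|^2/(2w_t)}\,\nu(\rd y),\qquad 0<t\le1 .
\end{equation}
In particular $\rho$ is positive and of class $C^{1,2}$ on $(0,1]\times\bR^d$.

\subsection{The baseline drift and its estimator}
The baseline drift of \cite{CV} is
\[
b_t(x)=\bE\bigl[\dot\beta_tx_\star+\dot\sigma_t\sqrt t\,z\bigm| x_t=x\bigr].
\]
Differentiating the Gaussian kernel in the density of \eqref{eq:xt} gives Tweedie's formula \cite{Efron},
\begin{equation}\label{eq:tweedie}
\bE[z\mid x_t=x]=-\sqrt{v_t}\,\nabla\log\rho_t(x),\qquad 0<t<1 .
\end{equation}
Substituting $x_\star=(x_t-\sqrt{v_t}\,z)/\beta_t$ in the definition of $b_t$, we obtain
\begin{equation}\label{eq:b}
b_t(x)=\frac{\dot\beta_t}{\beta_t}\,x+\frac{\kappa_t+\sigma_t^2}{2}\,\nabla\log\rho_t(x),
\qquad
\kappa_t+\sigma_t^2=2v_t\Bigl(\frac{\dot\beta_t}{\beta_t}-\frac{\dot\sigma_t}{\sigma_t}\Bigr).
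\end{equation}
The function $\kappa+\sigma^2$ is continuous and positive on $[0,1)$.

An \emph{estimator} is a measurable field $\hat b_t(x)$ that is Lipschitz in $x$, uniformly in $t$, and satisfies $\int_0^1|\hat b_t(0)|^2\,\rd t<\infty$. The last condition says only that the square loss of $\hat b$ is finite. The estimated score $\hat s_t$ is defined by \eqref{eq:b}, with $\hat b_t$ in place of $b_t$ and $\hat s_t$ in place of $\nabla\log\rho_t$. We denote its error by
\begin{equation}\label{eq:xi}
\xi_t=\hat s_t-\nabla\log\rho_t=\frac{2(\hat b_t-b_t)}{\kappa_t+\sigma_t^2},
\qquad \cE_t=\bE|\xi_t(x_t)|^2 .
\end{equation}

\section{The Optimal Tuning and Its F\"ollmer Property}\label{sec:optimal}

\subsection{The family of tuned diffusions}
The tuned drifts of \cite{CV} are
\[
b^g=b+\tfrac12(g^2-\sigma^2)\nabla\log\rho,\qquad
\hat b^g=\hat b+\tfrac12(g^2-\sigma^2)\hat s .
\]
By \eqref{eq:b}, the first is the drift in \eqref{eq:sde}, and
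\begin{equation}\label{eq:error}
\hat b^g_t-b^g_t=\tfrac12(\kappa_t+g_t^2)\,\xi_t .
\end{equation}

\begin{definition}
A function $g\in C([0,1])$ is \emph{admissible} if $g=\gF=|\kappa|^{1/2}$, or if $g>0$ on $[0,1)$ and $g_t^2-\sigma_t^2=O(t)$ as $t\to0$.
\end{definition}

This class contains $\sigma$ and every coefficient allowed in \cite[Theorem~3.1]{CV}. Since $\beta$ is only $C^1$, the drifts in \eqref{eq:sde} and \eqref{eq:ref} need not be bounded near $t=0$. By a solution we therefore mean a continuous process that starts at $0$ and satisfies the equation on $[\varepsilon,1]$ for every $\varepsilon>0$. Solutions in the usual sense are included.

\begin{lemma}\label{lem:wp}
Let $g$ be admissible. Then $b^g_t(x)=\alpha_tx+B_t(x)$, where $B$, $\nabla B$ and $\nabla^2B$ are bounded and continuous on $(0,1]\times\bR^d$, $\alpha$ is continuous on $(0,1]$, and $\int_0^1\alpha_t\,\rd t$ converges. If $g_t^2-\sigma_t^2=O(t)$, then $\alpha$ is bounded. Equation \eqref{eq:sde} has exactly one solution, and its law is unique.
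\end{lemma}

\begin{proof}
By \eqref{eq:mixture}, $\nabla\log\rho_t(x)=(\beta_tm_t(x)-x)/w_t$, where $m_t(x)$ is the mean of the probability measure proportional to $e^{-|x-\beta_ty|^2/(2w_t)}\nu(\rd y)$. Using \eqref{eq:shift} with $V=w$, we get the decomposition with
\[
\alpha_t=\frac{\dot w_t-g_t^2}{2w_t},\qquad B_t(x)=\frac{\kappa_t+g_t^2}{2}\,\frac{\beta_t}{w_t}\,m_t(x).
\]
As $t\to0$ we have $w_t\sim\sigma_0^2t$ and $\beta_t\sim\dot\beta_0t$, so $\beta/w$ is bounded. The $k$-th derivative of $m_t$ is $(\beta_t/w_t)^k$ times a cumulant of a measure carried by the compact set $\operatorname{supp}\nu$. This gives the bounds on $B$. If $g_t^2-\sigma_t^2=O(t)$, then $\alpha$ is bounded because $\dot w_t=\sigma_t^2+O(t)$. If $g=\gF$, then $g^2=\kappa$ near $0$. There $\alpha=\frac{\rd}{\rd t}\log(w/\beta)$, and $w_t/\beta_t\to\sigma_0^2/\dot\beta_0$, so the integral converges.

The function $\ell_t=\exp\int_0^t\alpha$ is thus continuous and positive on $[0,1]$. In terms of $U=X^g/\ell$, equation \eqref{eq:sde} reads
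\begin{equation}\label{eq:U}
U_t=\int_0^t\ell_s^{-1}B_s(\ell_sU_s)\,\rd s+\int_0^t\ell_s^{-1}g_s\,\rd W_s .
\end{equation}
The drift is bounded and uniformly Lipschitz. Picard iteration, path by path, gives a unique solution, which is a fixed measurable function of the last term.
\end{proof}

\subsection{Minimizing the effect of estimation error}\label{sec:KL}
Let $\hat X^g$ solve \eqref{eq:sde} with drift $\hat b^g$. For $0<T<1$, let $\KL_T(g)$ be the divergence $\KL(\bP_{X^g}\|\bP_{\hat X^g})$ of the two laws restricted to $[0,T]$. We write $\kappa^+=\max(\kappa,0)$. If $g_t=0$ for some $t<1$, then $g=\gF$ and $\kappa_t=0$, and we read $\kappa_t/g_t$ as $0$.

\begin{theorem}\label{thm:KL}
For every admissible $g$ and every $T\in(0,1)$,
\begin{equation}\label{eq:square}
\KL_T(g)=\frac12\int_0^T\kappa_t^+\,\cE_t\,\rd t+\frac18\int_0^T\Bigl(g_t-\frac{|\kappa_t|}{g_t}\Bigr)^2\cE_t\,\rd t .
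\end{equation}
Hence $\gF$ minimizes $\KL_T$, and any other minimizer equals $\gF$ at almost every $t\le T$ with $\cE_t>0$. The function $\gF$ is continuous on $[0,1]$, with $\gF_1=0$. The ratio $(\gF_t)^2/\sigma_t$ has a finite limit at $t=1$. If $\ddot\beta_0$ exists, then $((\gF_t)^2-\sigma_t^2)/t$ has a finite limit at $t=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:xi} and Lemma~\ref{lem:wp} with $g=\sigma$, the field $\xi_t$ is uniformly Lipschitz on $(0,T]$, and $\xi_t(0)$ is square integrable there. In view of \eqref{eq:error}, the Picard argument for \eqref{eq:U} also gives existence and uniqueness of $\hat X^g$ on $[0,T]$. Set
\[
\theta_t=\frac12\Bigl(g_t+\frac{\kappa_t}{g_t}\Bigr)\xi_t(X^g_t),\qquad
D=\exp\Bigl(\int_0^T\theta_t\cdot\rd W_t-\frac12\int_0^T|\theta_t|^2\,\rd t\Bigr).
\]
We have $\bE D=1$ provided that $[0,T]$ splits into finitely many intervals $J$ with $\bE\exp(\frac12\int_J|\theta_t|^2\,\rd t)<\infty$ \cite[Corollary~3.5.14]{KS}. Here $|\theta_t|^2\le C(|\xi_t(0)|^2+|X^g_t|^2)$. Also $X^g_t$ has density $\rho_t$ (Proposition~\ref{prop:marginals}), so $\sup_t\bE e^{\varepsilon|X^g_t|^2}<\infty$ for some $\varepsilon>0$. Jensen's inequality gives the condition on all sufficiently short intervals.

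By Girsanov's theorem and \eqref{eq:error}, $X^g$ solves the equation of $\hat X^g$ under the measure $D\,\rd\bP$. Moreover $D$ is a function of the path of $X^g$, because that path determines $\int g\,\rd W$, and $\theta$ vanishes where $g$ does. Therefore
\[
\KL_T(g)=-\bE\log D=\frac12\,\bE\int_0^T|\theta_t|^2\,\rd t=\frac18\int_0^T\Bigl(g_t+\frac{\kappa_t}{g_t}\Bigr)^2\cE_t\,\rd t .
\]
Now \eqref{eq:square} follows from $(g+\kappa/g)^2=4\kappa^++(g-|\kappa|/g)^2$.

The continuity of $\gF$ and its value at $1$ follow from those of $\kappa$. By \eqref{eq:b}, $\kappa_t/\sigma_t\to-2\dot\sigma_1$ as $t\to1$. If $\ddot\beta_0$ exists, then as $t\to0$,
\[
\frac{\kappa_t-\sigma_t^2}{t}=2\sigma_t^2\,\frac{t\dot\beta_t-\beta_t}{t\beta_t}-2\sigma_t\dot\sigma_t
\longrightarrow\frac{\sigma_0^2\ddot\beta_0}{\dot\beta_0}-2\sigma_0\dot\sigma_0 . \qedhere
\]
\end{proof}

\subsection{The optimal diffusion is a F\"ollmer process}\label{sec:main}
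We use Girsanov's theorem in the following form \cite[Theorems~V.3.4 and~VIII.1.4]{RY}. Let $(\cF_t)_{t\le1}$ be the completed filtration of $W$, and let $\bQ$ be a probability measure equivalent to $\bP$ on $\cF_1$. Then $M_t=\bE[\rd\bQ/\rd\bP\mid\cF_t]$ has a positive continuous version, and
\begin{equation}\label{eq:girsanov}
\widetilde W_t=W_t-\int_0^tM_s^{-1}\,\rd\langle M,W\rangle_s
\end{equation}
is a Wiener process under $\bQ$.

Let $\gamma=\sfN(0,\Id)$ and $f=\rd\mu_\star/\rd\gamma$. By \eqref{eq:mixture} at $t=1$, we have $f>0$ and $|\log f(x)|\le C(1+|x|^2)$. Thus $\log f$ is $\mu_\star$-integrable, and $\KL(\mu_\star\|\gamma)<\infty$.

\begin{theorem}\label{thm:main}
Suppose that $\beta_t/(\sqrt t\,\sigma_t)$ is non-decreasing. Let $\XF$ solve \eqref{eq:sde} with $g=\gF$, and let $Y$ solve \eqref{eq:ref}. Then $\XF_1\sim\mu_\star$, and on $C([0,1];\bR^d)$,
\begin{equation}\label{eq:density}
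\frac{\rd\bP_{\XF}}{\rd\bP_Y}(\omega)=f(\omega_1).
\end{equation}
Every continuous process $\check X$ with $\check X_0=0$ and $\check X_1\sim\mu_\star$ satisfies
\begin{equation}\label{eq:pythagoras}
\KL(\bP_{\check X}\|\bP_Y)=\KL(\bP_{\check X}\|\bP_{\XF})+\KL(\mu_\star\|\gamma).
\end{equation}
In particular, $\bP_{\XF}$ is the unique minimizer of the left-hand side. That is, $\XF$ is the F\"ollmer process with reference $Y$ and target $\mu_\star$.
\end{theorem}

\begin{proof}
The hypothesis says that $\kappa\ge0$, so $(\gF)^2=\kappa$. Put $S=\beta^2+v$ and $c=S/\beta$. The function $c$ is continuous and positive on $[0,1]$, with $c_0=\sigma_0^2/\dot\beta_0$ and $c_1=1$, and $a=\dot c/c$. By \eqref{eq:shift} with $V=S$,
\begin{equation}\label{eq:two}
a+\frac{\kappa}{S}=\frac{\dot\beta}{\beta},\qquad\text{and hence}\qquad\frac{\rd}{\rd t}\,\frac{\beta}{c}=\frac{\kappa}{c^2}.
\end{equation}

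\medskip
\noindent\textit{Step 1: The covariance of the reference.}
The solution of \eqref{eq:ref} is $Y_t=c_t\int_0^tc_s^{-1}\gF_s\,\rd W_s$. It is a centered Gaussian process, Markov with respect to $(\cF_t)$. By \eqref{eq:two},
\begin{equation}\label{eq:cov}
\operatorname{Cov}(Y_t,Y_{t'})=c_tc_{t'}\,\frac{\beta_t}{c_t}\,\Id=\beta_tc_{t'}\,\Id,\qquad t\le t'.
\end{equation}
So $Y_1\sim\gamma$, $\operatorname{Cov}(Y_t,Y_1)=\beta_t\Id$, and $Y_t$ has the density $\gamma_t$ of $\sfN(0,S_t\Id)$. It follows that $Y_t-\beta_tY_1$ is independent of $Y_1$ and has law $\sfN(0,v_t\Id)$.

\medskip
\noindent\textit{Step 2: Reweighting the endpoint.}
Let $\rd\bQ=f(Y_1)\,\rd\bP$. Under $\bQ$ we have $Y_1\sim\mu_\star$, while $Y_t-\beta_tY_1$ keeps its law and remains independent of $Y_1$. By \eqref{eq:xt}, $Y_t$ has density $\rho_t$ under $\bQ$. With the Markov property, this gives
\[
M_t=\bE[f(Y_1)\mid\cF_t]=\bE[f(Y_1)\mid Y_t]=\frac{\rho_t}{\gamma_t}(Y_t),\qquad 0<t\le1 .
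\]
By It\^o's formula, $M_t^{-1}\rd\langle M,W\rangle_t=\gF_t\,\nabla\log(\rho_t/\gamma_t)(Y_t)\,\rd t$ for $t>0$. Since $\nabla\log\gamma_t(x)=-x/S_t$, equations \eqref{eq:girsanov} and \eqref{eq:two} give
\begin{align*}
\rd Y_t&=\Bigl[a_tY_t+\kappa_t\Bigl(\nabla\log\rho_t(Y_t)+\frac{Y_t}{S_t}\Bigr)\Bigr]\rd t+\gF_t\,\rd\widetilde W_t\\
&=\Bigl[\frac{\dot\beta_t}{\beta_t}Y_t+\kappa_t\nabla\log\rho_t(Y_t)\Bigr]\rd t+\gF_t\,\rd\widetilde W_t .
\end{align*}
This is \eqref{eq:sde} with $g=\gF$. By the uniqueness in Lemma~\ref{lem:wp}, the law of $Y$ under $\bQ$ is $\bP_{\XF}$. This proves \eqref{eq:density} and $\XF_1\sim\mu_\star$.

\medskip
\noindent\textit{Step 3: Taking logarithms.}
Since $f>0$, the measures $\bP_{\XF}$ and $\bP_Y$ are equivalent. If $\bP_{\check X}$ is not absolutely continuous with respect to them, both sides of \eqref{eq:pythagoras} are infinite. Otherwise, integrate
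\[
\log\frac{\rd\bP_{\check X}}{\rd\bP_Y}(\omega)=\log\frac{\rd\bP_{\check X}}{\rd\bP_{\XF}}(\omega)+\log f(\omega_1)
\]
against $\bP_{\check X}$ and use $\check X_1\sim\mu_\star$. This gives \eqref{eq:pythagoras}. The last term of \eqref{eq:pythagoras} is a finite constant, and the term before it is positive unless $\bP_{\check X}=\bP_{\XF}$.
\end{proof}

The proof never divides by $\gF$, so times at which $\gF$ vanishes need no separate treatment. It also does not require $\ddot\beta_0$ to exist.

\begin{remark}
Suppose that $\eta=0$, so that $\mu_\star$ is an arbitrary compactly supported law, and fix $T<1$. Lemma~\ref{lem:wp} still holds on $[0,T]$. By \eqref{eq:cov}, $Y_t-(\beta_t/\beta_T)Y_T$ is independent of $Y_T$ for $t\le T$, with covariance $(v_t-\beta_t^2v_T/\beta_T^2)\Id$. After reweighting by $(\rho_T/\gamma_T)(Y_T)$, the variable $Y_t$ again has density $\rho_t$. Steps~2 and~3 then prove the theorem on $[0,T]$, with terminal density $\rho_T$.
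\end{remark}

\section{Independence of the Schedule}\label{sec:invariance}

Formula \eqref{eq:square} also gives the invariance of the optimal value $\KL^\star=\lim_{T\to1}\KL_T(\gF)$. Statements of this kind appear in \cite{Kingma,CVX,DFD} and in \cite[Theorem~4.1]{CV}. Let $q_r$ be the density of $x_\star+rz$, and put $r_t=\sqrt{v_t}/\beta_t$.

\begin{corollary}\label{cor:inv}
Suppose that $\beta_t/(\sqrt t\,\sigma_t)$ is non-decreasing, and that $\hat s_t(x)=\beta_t^{-1}\tilde s_{r_t}(x/\beta_t)$ for a family $\tilde s_r$ of estimates of $\nabla\log q_r$. Then
\[
\KL^\star=\int_0^\infty r\,\mathcal D(r)\,\rd r,\qquad
\mathcal D(r)=\bE\bigl|(\tilde s_r-\nabla\log q_r)(x_\star+rz)\bigr|^2 .
\]
For a fixed family $\tilde s_r$, this value does not depend on $(\beta,\sigma)$.
\end{corollary}

\begin{proof}
Since $x_t=\beta_t(x_\star+r_tz)$, we have $\cE_t=\beta_t^{-2}\mathcal D(r_t)$. By \eqref{eq:kappa}, $\kappa_t=-2\beta_t^2r_t\dot r_t\ge0$. Thus \eqref{eq:square} gives $\KL^\star=-\int_0^1r_t\dot r_t\,\mathcal D(r_t)\,\rd t$, and $r_t$ goes monotonically from $\infty$ to $0$.
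\end{proof}

\begin{remark}
In \cite[Theorem~4.1]{CV} this integral carries a factor $2$. Our computation gives the factor $1$, in agreement with the value of the minimum in \cite{DFD}. The constant has no effect on the invariance.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The function $\kappa$ governs both variational problems. In the first, the squared effect of a score error, relative to the noise, is proportional to $(g+\kappa/g)^2$. This is smallest when $g^2=|\kappa|$. In the second, the choice $g^2=\kappa$ gives the linear reference the covariance \eqref{eq:cov}, so that its regression on its endpoint is the interpolant. Changing the target then amounts to reweighting that endpoint, and this is the F\"ollmer property.

\appendix
\section{Marginals for a General Diffusion Coefficient}\label{app:marginals}

The following fact, a version of \cite[Theorem~3.1]{CV}, is used only in Theorem~\ref{thm:KL}. We prove it by the standard duality argument.

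\begin{proposition}\label{prop:marginals}
If $g$ is admissible, then $X^g_t$ has density $\rho_t$ for every $t\in(0,1]$.
\end{proposition}

We use Kolmogorov's backward equation \cite[Chapter~5, Section~6]{Friedman} in the following form. Suppose that, on a compact time interval ending at $t$, the coefficient $g$ is continuous and the drift $b^g$ is continuous, with bounded continuous first and second derivatives in $x$. Let $X^{s,x}$ be the solution started from $x$ at time $s$, and let $\phi\in C_c^\infty(\bR^d)$. Then $\psi_s(x)=\bE\phi(X^{s,x}_t)$ is of class $C^{1,2}$, and
\begin{equation}\label{eq:backward}
\partial_s\psi_s+b^g_s\cdot\nabla\psi_s+\tfrac12g_s^2\Delta\psi_s=0 .
\end{equation}
No ellipticity is required.

\begin{proof}[Proof of Proposition~\ref{prop:marginals}]
By continuity of paths we may assume $t<1$. Lemma~\ref{lem:wp} gives \eqref{eq:backward} on $[\varepsilon,t]$ for every $\varepsilon>0$. Differentiate \eqref{eq:U}, started at time $s$, once and twice in the initial point. Gr\"onwall's inequality then shows that $\nabla\psi_s$ and $\nabla^2\psi_s$ are bounded, uniformly in $s\in(0,t]$.

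The path $s\mapsto x_s$ in \eqref{eq:xt} has derivative $\dot x_s=(\dot\beta_s/\beta_s)x_s-\kappa_sz/(2\sqrt{v_s})$. By \eqref{eq:tweedie},
\[
\bE[\dot x_s\mid x_s]=b^g_s(x_s)-\tfrac12g_s^2\,\nabla\log\rho_s(x_s).
\]
The chain rule and an integration by parts now give
\[
\frac{\rd}{\rd s}\,\bE\psi_s(x_s)=\int\bigl(\partial_s\psi_s+b^g_s\cdot\nabla\psi_s+\tfrac12g_s^2\Delta\psi_s\bigr)\rho_s\,\rd x=0 .
\]
Hence $\bE\phi(x_t)=\bE\psi_s(x_s)$ for $0<s\le t$. The Markov property gives $\bE\phi(X^g_t)=\bE\psi_s(X^g_s)$. Therefore
\[
|\bE\phi(x_t)-\bE\phi(X^g_t)|\le\|\nabla\psi_s\|_\infty\bigl(\bE|x_s|+\bE|X^g_s|\bigr),
\]
and the right-hand side tends to $0$ as $s\to0$, by \eqref{eq:xt} and \eqref{eq:U}.
\end{proof}

\end{document}
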